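\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{caption}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\Stag}{\mathsf{StaggeredRR}}
\newcommand{\eps}{\varepsilon}

\title{Nearly Optimal Maximin Share Allocation of Chores\\ with Ordinal Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how well the maximin share (MMS) can be approximated when indivisible chores are allocated to $n$ agents who reveal only their rankings. Aziz, Li and Wu gave a deterministic $5/3$-approximation. The best bounds proved so far are an upper bound of $8/5$, due to Feige and Huang [EC 2023], and a lower bound of $3/2$. We give a deterministic polynomial-time algorithm with ratio $1.5267$ for every $n$, and show that no deterministic ordinal algorithm has ratio below $1.5266$ when $n$ is large. The best guarantee that holds for all $n$ is thus determined to within $10^{-4}$. Both bounds also apply to ordinal makespan scheduling on identical machines.
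\end{abstract}

\section{Introduction}

Dividing unwanted tasks fairly is a basic problem of resource allocation. In the standard model, $m$ indivisible chores must be given to $n$ agents with additive costs. A common benchmark is the \emph{maximin share} (MMS) of \citet{Budish}: the cost an agent bears if she splits the chores into $n$ bundles as well as she can and is left with the worst one. It is not always possible to keep every agent within her MMS \citep{ARSW}, so one looks for allocations that exceed it by a small factor.

Agents often find it easier to rank chores than to price them. An \emph{ordinal} algorithm sees only the rankings, and must be fair for all costs consistent with them. Round-robin is such an algorithm and has ratio $2-1/n$ \citep{ARSW}. The main theorem of \citet{ALW} lowers this to $5/3$, and gives the optimal ratios $4/3$ and $7/5$ for two and three agents. \citet{FH} then proved a ratio of $8/5$, reported computations suggesting that their method reaches $1.543$, and proved a lower bound of $3/2$ for large $n$. Recent papers still list $8/5$ as the best ordinal guarantee \citep{LLTZ,LTWZ}. In the language of machine scheduling, the bounds $3/2$ and $5/3$ go back to \citet{LSV}. This leaves the following question.

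\begin{quote}
\emph{What is the smallest factor of the maximin share that can be guaranteed from rankings alone, however many agents and chores there are?}
\end{quote}

\subsection{Our results}

Let $r^*(n)$ be the optimal ratio of a deterministic ordinal algorithm for $n$ agents. We prove that for every $n$,
\[
\min\Big\{1.5266,\ 1.5267-\frac2n\Big\}\ \le\ r^*(n)\ \le\ 1.5267 .
\]
The gap between the bounds on $\sup_n r^*(n)$ therefore shrinks from $10^{-1}$ to $10^{-4}$; see Table~\ref{table:results}. The proofs involve no computer search. Their numerical steps are evaluations of explicit formulas.

\begin{table}[htbp]
\centering
\begin{tabular}{lcc}
\toprule
 & Lower & Upper\\
\midrule
\citet{LSV}, for scheduling & $3/2$ & $5/3$\\
\citet{ALW} & $7/5$ & $5/3$\\
\citet{FH} & $3/2$ & $8/5$ \ ($1.543$ suggested numerically)\\
This paper & $\mathbf{1.5266}$ & $\mathbf{1.5267}$\\
\bottomrule
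\end{tabular}
\caption{Bounds on $\sup_n r^*(n)$.}
\label{table:results}
\end{table}

\paragraph{Upper Bound.}
We build on the approach of \citet{FH}. The chores are handed out from the most costly to the least costly, each agent becomes available at regular intervals, and one checks that some agent is available for every chore. An agent who takes her first or second chore early is compensated by a longer interval. For large $n$ and target ratios below about $1.543$, these schedules run out of available agents near the $(2.6n)$-th chore.

We add two kinds of agents to get past this point. About $4\%$ of the agents take their \emph{fourth} chore early. They can afford this because every chore after the first $2n$ costs at most a third of the MMS. To make room for them, about $0.6\%$ of the agents take two very early chores and few others.

\paragraph{Lower Bound.}
Our hard instances, like those of \citet{ALW}, consist of large chores followed by many tiny ones. They limit the fraction of tiny chores an agent can accept, in terms of the positions of her first four chores. We combine these limits into one inequality that holds for every agent, with no assumption on the shape of the allocation. Summing it over the agents produces the same three integrals that govern our algorithm, which is why the two bounds nearly meet.

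\paragraph{Organization.}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:main} proves the upper bound and then the lower bound. Section~\ref{sec:related} reviews related work, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Model and Preliminaries}\label{sec:prelim}

There is a set $N=[n]$ of agents and a set $M=[m]$ of chores, also called items. Item $j$ has cost $c_{ij}\ge0$ for agent $i$, and $c_i(S)=\sum_{j\in S}c_{ij}$. An allocation is a partition $X=(X_1,\ldots,X_n)$ of $M$ into possibly empty bundles. We write $x^+=\max\{x,0\}$.

\paragraph{MMS fairness.}
The maximin share of agent $i$ is $\MMS_i=\min_X\max_{k\in N}c_i(X_k)$, where $X$ ranges over all allocations. An allocation is \emph{$\alpha$-MMS} if $c_i(X_i)\le\alpha\cdot\MMS_i$ for every $i$. The upper bound uses only the following standard facts about this benchmark.

\begin{lemma}\label{lem:mms}
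If $c_{i1}\ge\cdots\ge c_{im}$, then
\begin{itemize}
\item $c_i(M)\le n\cdot\MMS_i$;
\item $c_{ij}\le\MMS_i/k$ for every positive integer $k$ and every $j>(k-1)n$.
\end{itemize}
\end{lemma}
\begin{proof}
In any partition, some bundle costs at least $c_i(M)/n$, and some bundle contains at least $k$ of the first $j$ items.
\end{proof}

\paragraph{Ordinal Algorithm.}
An ordinal algorithm receives from each agent a ranking of $M$ by non-increasing cost, with ties broken arbitrarily, and returns an allocation. It is \emph{$\alpha$-approximate MMS} if, for every $m$, its output is $\alpha$-MMS under all costs consistent with the rankings. All algorithms in this paper are deterministic, and $r^*(n)$ is the infimum of the ratios $\alpha$ attainable for $n$ agents.

\section{Nearly Optimal Maximin Share with Ordinal Preferences}\label{sec:main}

\subsection{Allocation Sequences and Schedules}\label{ssec:setup}

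An instance has \emph{identical ordering} (IDO) if $c_{i1}\ge\cdots\ge c_{im}$ for all $i$. An \emph{allocation sequence} $\pi\in N^m$ gives item $j$ of such an instance to agent $\pi_j$. The following reduction is well known \citep{BL,HL,ALW}.

\begin{lemma}\label{lem:ido}
Suppose that $\pi$ yields an $\alpha$-MMS allocation on every IDO instance. In an arbitrary instance, let the agents $\pi_m,\pi_{m-1},\ldots,\pi_1$ in turn receive their most preferred remaining item. The resulting allocation is $\alpha$-MMS.
\end{lemma}
\begin{proof}
At the turn of $\pi_j$ there are $j$ items left. The cheapest of them costs her no more than her $j$-th most costly item in $M$. So each agent pays at most what $\pi$ charges her in the IDO instance obtained by sorting every cost vector. Sorting does not change the maximin shares.
\end{proof}

This procedure needs only the rankings, so from now on we consider IDO instances.

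\paragraph{Schedules.}
Following \citet{FH}, we describe a sequence by thresholds. The \emph{position} of item $j$ is $j/n$. A \emph{schedule} is an unbounded sequence of reals $0<y_1<y_2<\cdots$, and we put $y_0=0$. An agent \emph{follows} the schedule if, for every $k$, her $k$-th item (if she has one) has position at least $y_k$.

Given one schedule for each agent, let $K_i(t)$ be the number of terms of agent $i$'s schedule that are at most $t$, and let $K(t)=\sum_iK_i(t)$.

\begin{lemma}\label{lem:greedy}
Suppose that
\begin{equation}\label{eq:cover}
K(t)>nt-1
\end{equation}
at every position $t=j/n$. Then for $j=1,\ldots,m$ we can give item $j$ to an agent $i$ who currently holds fewer than $K_i(j/n)$ items. In the resulting allocation every agent follows her schedule.
\end{lemma}
\begin{proof}
Since $K(j/n)$ is an integer, it is at least $j$. Only $j-1$ items have been assigned, so a suitable agent $i$ exists. If item $j$ becomes her $k$-th item, then $k\le K_i(j/n)$, that is, $y_k\le j/n$.
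\end{proof}

\paragraph{Parameters.}
Both of our bounds use the following functions of a target ratio $\rho$:
\[
\lambda=\rho-1,\qquad \eps=\rho-\frac32,\qquad \gamma=\frac{\rho-1}{3-\rho},\qquad \beta=1-\gamma,\qquad \tau=1+\frac1\beta,
\]
\[
(w_1,w_2,w_3)=\big(\lambda,\ 2\lambda,\ \beta(3\rho-4)\big),\qquad
(P_1,P_2,P_3)=\Big(\frac1\lambda,\ \frac1{2\lambda},\ \frac{3-\tau}{3\rho-4}\Big).
\]
For $\ell=1,2,3$ let
\begin{equation}\label{eq:L}
L_\ell=w_\ell\int_{1/\rho}^{P_\ell}\Big(\rho-\frac1p\Big)\,dp=w_\ell\big(\rho P_\ell-1-\ln(\rho P_\ell)\big),
\end{equation}
and let $L=L_1+L_2+L_3$. Table~\ref{table:constants} lists the values we need. The two bounds rest on the fact that $\rho-1-L$ changes sign between its two rows.

\begin{table}[htbp]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccccc|cccc}
\toprule
$\rho$ & $\gamma$ & $\tau$ & $P_1$ & $P_2$ & $P_3$ & $L_1$ & $L_2$ & $L_3$ & $1+L$\\
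\midrule
1.5266 & 0.357405 & 2.556189 & 1.898975 & 0.949487 & 0.765455 & 0.439510 & 0.082442 & 0.004764 & 1.526715\\
1.5267 & 0.357497 & 2.556412 & 1.898614 & 0.949307 & 0.764674 & 0.439469 & 0.082399 & 0.004706 & 1.526573\\
\bottomrule
\end{tabular}
\caption{The parameters, each to within $10^{-6}$.}
\label{table:constants}
\end{table}

\subsection{Upper Bound}\label{ssec:upper}

Throughout this subsection $\rho=1.5267$. We start with a technical lemma. It bounds the cost of a schedule by comparing its gaps with a fixed period $p$.

\begin{lemma}\label{lem:gaps}
If agent $i$ follows the schedule $(y_k)$, then for every $p>0$,
\[
c_i(X_i)\le\left(\frac1p+\sum_{k\ge1}\frac1{\ceil{y_k}}\Big(1-\frac{y_k-y_{k-1}}p\Big)^+\right)\cdot\MMS_i .
\]
\end{lemma}
\begin{proof}
For $t>0$ let $\bar c(t)=c_{i,\ceil{nt}}$, where $c_{ij}=0$ for $j>m$. This function is non-increasing, so $c_i(X_i)\le\sum_k\bar c(y_k)$ and
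\[
\bar c(y_k)\le\frac1p\int_{y_{k-1}}^{y_k}\bar c(t)\,dt+\Big(1-\frac{y_k-y_{k-1}}p\Big)^+\bar c(y_k).
\]
By Lemma~\ref{lem:mms}, $\int_0^\infty\bar c\le\MMS_i$ and $\bar c(t)\le\MMS_i/\ceil t$. Summing over $k$ proves the lemma.
\end{proof}

\paragraph{Staggered Round Robin ($\Stag$).}
The algorithm uses the following schedules.
\begin{itemize}
\item \emph{Type $0$:} $y_k=k/\rho$.
\item \emph{Type $\ell\in\{1,2,3\}$ with period $p\in[1/\rho,P_\ell)$:} with $(h_1,h_2,h_3)=(1,2,4)$,
\[
y_k=\begin{cases}kp,&k<h_\ell,\\ \ell+(k-\ell\rho)p,&k\ge h_\ell.\end{cases}
\]
\item \emph{Merged:} $y_1=1/n$, $y_2=1+1/n$, and $y_k=1+(k-2)/(2\eps)$ for $k\ge3$.
\end{itemize}
In a schedule of type $\ell\ge1$, every gap $y_k-y_{k-1}$ equals $p$ except the $h_\ell$-th, which is shorter by $\ell(\rho p-1)$. For $\ell=1,2,3$ respectively, the term that ends this gap satisfies
\[
y_1=1-\lambda p>0,\qquad y_2=2-2\lambda p>1>p,\qquad y_4=3-(3\rho-4)p>\tau>3p .
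\]
Hence these sequences are increasing, and $\ceil{y_{h_\ell}}=\ell$.

To fix the number of schedules of each type, define
\[
G_\ell(q)=w_\ell(P_\ell-q)^+,\qquad \mu_\ell=G_\ell(1/\rho),\qquad \delta=\mu_1+\mu_2+\mu_3-1 .
\]
Explicitly,
\[
\mu_1=\frac1\rho,\qquad \mu_2=\frac2\rho-1,\qquad \mu_3=\beta\Big(\frac4\rho-\tau\Big)=0.04087\ldots,\qquad \delta=0.005897\ldots
\]
Algorithm~\ref{alg} first builds an \emph{initial list} of $n+\floor{n\delta}$ schedules. It then merges $\floor{n\delta}$ pairs, so that exactly $n$ schedules remain.

\begin{algorithm}[htbp]
\caption{\textsf{Staggered Round Robin} Algorithm.\label{alg}}
\textbf{Input}: An IDO instance with $n$ agents and $m$ items.

Set $n_\ell=\floor{n\mu_\ell}$ for $\ell=1,2,3$, and $s=\floor{n\delta}$.

For $\ell=1,2,3$ and $i=1,\ldots,n_\ell$, create the schedule $Y_{\ell,i}$ of type $\ell$ with period $P_\ell-i/(nw_\ell)$.

Create $n+s-n_1-n_2-n_3$ schedules of type $0$.

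For $i=1,\ldots,s$, replace the two schedules $Y_{1,i}$ and $Y_{2,i}$ by one merged schedule.

Give each agent $i$ one of the $n$ schedules, and set $X_i=\emptyset$.

\For{$j=1,\ldots,m$}{Add item $j$ to $X_i$, where $i$ is the first agent with $|X_i|<K_i(j/n)$.}

\textbf{Output}: Allocation $X=(X_1,\ldots,X_n)$.
\end{algorithm}

The list is well defined, since $n_1+n_2+n_3\le\floor{n(1+\delta)}=n+s$ and $s\le n_2\le n_1$. All thresholds are explicit rationals, and the allocation sequence is computed with $O(mn)$ arithmetic operations.

To see the purpose of type $3$, suppose we used only types $0$, $1$ and $2$. Just before position $4/\rho$, the count $K(t)$ would be about $n(2+\gamma(t-1))$, which falls short of $nt$ by $n\beta(t-\tau)$. The fourth terms of the type-$3$ schedules supply this difference.

\begin{theorem}[Ordinal Approximation]\label{thm:upper}
For every $n$, Algorithm $\Stag$ is $1.5267$-approximate MMS.
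\end{theorem}

The proof consists of four lemmas. The first bounds the costs, and the other three verify \eqref{eq:cover} on successive ranges of positions.

\begin{lemma}\label{lem:cost}
An agent $i$ who follows one of the schedules above has cost at most $\rho\cdot\MMS_i$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:gaps}. For type $0$, take $p=1/\rho$. For type $\ell\ge1$, take $p$ to be the period; the factor is
\[
\frac1p+\frac1\ell\cdot\frac{\ell(\rho p-1)}p=\rho .
\]
For a merged schedule, take $p=1/(2\eps)$. The gaps are $1/n,\ 1,\ p-1/n,\ p,\ p,\ldots$, so the factor is at most
\[
2\eps+\Big(1-\frac{2\eps}n\Big)+\frac{1-2\eps}2+\frac{2\eps}n=\frac32+\eps=\rho.\qedhere
\]
\end{proof}

We will use two counting facts, valid for every $q\ge1/\rho$.
\begin{itemize}
\item[(C1)] For $\ell=1,2,3$, the initial list has exactly $\floor{nG_\ell(q)}$ schedules of type $\ell$ with period at least $q$.
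\item[(C2)] For $\ell=1,2$, the number of these that survive the merging is $(\floor{nG_\ell(q)}-s)^+$, which is strictly less than $n(G_\ell(q)-\delta)^++1$.
\end{itemize}
Note also that $G_\ell$ and $(G_\ell-\delta)^+$ are convex.

\begin{lemma}\label{lem:early}
Inequality \eqref{eq:cover} holds at every position $t=j/n\le2$.
\end{lemma}
\begin{proof}
\textbf{Case 1: $t\le1/\rho$.} Here $j\le n_1$. The first term of $Y_{1,i}$ is $i/n$, and merging does not increase it. So $K(t)\ge j$.

\smallskip\noindent
\textbf{Case 2: $1/\rho<t\le1$.} A schedule with $y_1>t$ has type $2$ or $3$ and period greater than $t$. By (C1) and (C2), the number of such schedules is less than
\[
n\big[(G_2(t)-\delta)^++G_3(t)\big]+1 .
\]
The bracket is convex in $t$. It equals $\mu_2-\delta+\mu_3=1-1/\rho$ at $t=1/\rho$, and it vanishes at $t=1$. So it is at most $1-t$, and $K(t)>nt-1$.

\smallskip\noindent
\textbf{Case 3: $1<t\le2/\rho$.} Every schedule has $y_1\le1$, and $j-n\le n_2$. The second term of $Y_{2,i}$ is $1+i/n$, and merging does not increase it. So $K(t)\ge n+(j-n)=j$.

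\smallskip\noindent
\textbf{Case 4: $2/\rho<t\le2$.} A schedule with $y_2>t$ has type $1$ or $3$. The number of such schedules is less than
\[
n\Big[\Big(G_1\Big(\frac{t-1}{2-\rho}\Big)-\delta\Big)^++G_3\Big(\frac t2\Big)\Big]+1 .
\]
The bracket is convex and equals $\mu_1-\delta+\mu_3=2-2/\rho$ at $t=2/\rho$. It vanishes at $t=2$, because $1/(2-\rho)>P_1$ and $1>P_3$. So it is at most $2-t$, and $K(t)>2n-n(2-t)-1=nt-1$.
\end{proof}

\begin{lemma}\label{lem:middle}
Inequality \eqref{eq:cover} holds for $2<t\le5/\rho$.
\end{lemma}
\begin{proof}
Every schedule has $y_2\le2$. Types $0$ and $2$ have $y_3<2$, and type $3$ has $y_3<3P_3<2.3$.

For $i\le s$, the schedule $Y_{1,i}$ has period at least $(1-\delta)/\lambda$, so its third term exceeds $3.7>5/\rho$. It thus has exactly two terms up to $t$, as does the merged schedule that replaces it. In this proof we may therefore count the merged schedules as the type-$1$ schedules they replace. With this convention, (C1) shows that for $k\in\{3,4\}$ and $t\ge k/\rho$, at most $nG_1(\frac{t-1}{k-\rho})$ schedules of type $1$ have $y_k>t$. In our range, $G_1(\frac{t-1}{3-\rho})=1-\gamma(t-1)$.

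\smallskip\noindent
\textbf{Case 1: $t\le2.3$.} Counting only the first three terms of each schedule,
\[
K(t)\ge n\big(2+\gamma(t-1)-\mu_3\big)\ge n(2+\gamma-\mu_3)>2.31n>nt .
\]

\noindent
\textbf{Case 2: $2.3<t\le4/\rho$.} The first three terms now contribute at least $n(2+\gamma(t-1))$. A schedule of type $3$ has $y_4\le t$ exactly when its period is at least $q=\frac{3-t}{3\rho-4}$. We have $q\ge1/\rho$ and $G_3(q)=\beta(t-\tau)^+$. So by (C1),
\[
K(t)>n\big(2+\gamma(t-1)+\beta(t-\tau)\big)-1=nt-1,
\]
where we used $\beta+\gamma=1$ and $\beta(\tau-1)=1$.

\smallskip\noindent
\textbf{Case 3: $4/\rho<t\le5/\rho$.} Types $0$ and $3$ have $y_4\le4/\rho$. Using (C2) for type $2$, we get
\[
K(t)>n\Big[3+\gamma(t-1)-G_1\Big(\frac{t-1}{4-\rho}\Big)-\Big(G_2\Big(\frac{t-2}{4-2\rho}\Big)-\delta\Big)^+\Big]-1 .
\]
The bracket is concave. At $t=4/\rho$ it equals $2+\gamma(t-1)+\mu_3=t$. At $t=5/\rho<3.28$ it exceeds $3.29$. So it is at least $t$ on the whole interval.
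\end{proof}

\begin{lemma}\label{lem:late}
Inequality \eqref{eq:cover} holds for $t\ge5/\rho$.
\end{lemma}
\begin{proof}
Let $Z=\floor{\rho t}$, the number of terms up to $t$ in a schedule of type $0$. Since $t>3$, the corresponding number for type $\ell\ge1$ and period $p$ is
\begin{equation}\label{eq:count}
\Big\lfloor\ell\rho+\frac{t-\ell}p\Big\rfloor
=Z-\Big|\Big\{k\in\mathbb Z:\ \ell\rho<k\le\rho t,\ \ p>\frac{t-\ell}{k-\ell\rho}\Big\}\Big| .
\end{equation}
For $\ell\rho<k\le\rho t$ we have $\frac{t-\ell}{k-\ell\rho}\ge1/\rho$. So by (C1), the $n+s$ schedules of the initial list have at least $nF(t)+sZ$ terms up to $t$, where
\begin{equation}\label{eq:F}
F(t)=\floor{\rho t}-\sum_{\ell=1}^3\ \sum_{\ell\rho<k\le\rho t}G_\ell\Big(\frac{t-\ell}{k-\ell\rho}\Big).
\end{equation}

\begin{claim}\label{claim:F}
For all $t\ge5/\rho$ we have $F(t)\ge1.0001\,t+0.012$.
\end{claim}

We prove the claim at the end of this subsection, and now account for the merging. For $i\le s$, the periods of $Y_{1,i}$ and $Y_{2,i}$ are at least $(1-\delta)/\lambda$ and $(1-\delta)/(2\lambda)$. By \eqref{eq:count}, together they have at most
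\[
3\rho+\frac{\lambda(3t-5)}{1-\delta}\le3\rho-5\lambda+\frac{3\lambda t}{1-\delta}
\]
terms up to $t$. The merged schedule has $2+\floor{2\eps(t-1)}$ such terms, and
\[
Z+2+\floor{2\eps(t-1)}>\rho t+2\eps(t-1)=3\lambda t-2\eps .
\]
Since $3\rho-5\lambda+2\eps=2$, $\ 3\lambda\delta/(1-\delta)<0.01$ and $s\le0.006n$, we conclude that
\[
K(t)\ge nF(t)-s(2+0.01t)\ge n\big(F(t)-0.012-0.00006\,t\big)\ge nt.\qedhere
\]
\end{proof}

By Lemmas~\ref{lem:early}, \ref{lem:middle} and~\ref{lem:late}, the hypothesis of Lemma~\ref{lem:greedy} holds. So the algorithm allocates every item, and every agent follows her schedule. Theorem~\ref{thm:upper} now follows from Lemmas~\ref{lem:cost} and~\ref{lem:ido}, once the claim is established.

\begin{proof}[Proof of Claim~\ref{claim:F}]
\textbf{Case 1: $5/\rho\le t\le9/\rho$.} On each interval $[j/\rho,(j+1)/\rho)$ the function $F$ is concave. At $t=j/\rho$, with $j\ge5$, the three summands of \eqref{eq:F} with $k=j$ add up to $\mu_1+\mu_2+\mu_3=1+\delta$. Hence the left limit of $F$ at $j/\rho$ is $F(j/\rho)+\delta$, and it suffices to check the five points $t=j/\rho$ with $j=5,\ldots,9$. At these points $F(t)=j-1-\delta-S_1-S_2-S_3$, where $S_\ell=\sum_{\ell\rho<k<j}G_\ell(\frac{t-\ell}{k-\ell\rho})$. The values, to within $10^{-4}$, are as follows.
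\begin{center}
\begin{tabular}{c|ccccc}
\toprule
$j$ & 5 & 6 & 7 & 8 & 9\\
\midrule
$t$ & 3.2750 & 3.9300 & 4.5851 & 5.2401 & 5.8951\\
$S_1$ & 0.7022 & 0.9317 & 1.2708 & 1.5468 & 1.8120\\
$S_2$ & 0 & 0 & 0.0759 & 0.1352 & 0.1705\\
$S_3$ & 0 & 0 & 0 & 0 & 0\\
$F(t)$ & 3.2919 & 4.0624 & 4.6475 & 5.3121 & 6.0116\\
\bottomrule
\end{tabular}
\end{center}
In every column $F(t)-t>0.016>0.0001\,t+0.012$.

\smallskip\noindent
\textbf{Case 2: $t>9/\rho$.} Let $z_\ell(p)=\ell\rho+(t-\ell)/p=\rho t-(t-\ell)(\rho-1/p)$. Integrate \eqref{eq:count} against $w_\ell\,dp$ over $[1/\rho,P_\ell]$ and sum over $\ell$. This gives
\[
F(t)=-\delta\floor{\rho t}+\sum_{\ell=1}^3w_\ell\int_{1/\rho}^{P_\ell}\floor{z_\ell(p)}\,dp .
\]
Write $\floor z=z-\frac12-\theta(z)$, where $\theta$ is the sawtooth function. The integral of $\theta$ over any interval has absolute value at most $1/8$. Under the substitution $z=z_\ell(p)$, the factor $|dp/dz|=p^2/(t-\ell)$ is positive, monotone, and at most $P_\ell^2/(t-\ell)$. The second mean value theorem for integrals therefore gives
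\[
\Big|\int_{1/\rho}^{P_\ell}\theta(z_\ell(p))\,dp\Big|\le\frac{P_\ell^2}{8(t-\ell)} .
\]
By \eqref{eq:L}, $w_\ell\int_{1/\rho}^{P_\ell}z_\ell(p)\,dp=\mu_\ell\rho t-(t-\ell)L_\ell$. Using $\floor{\rho t}\le\rho t$, we obtain
\[
F(t)\ge(\rho-L)\,t+(L_1+2L_2+3L_3)-\frac{1+\delta}2-\sum_{\ell=1}^3\frac{w_\ell P_\ell^2}{8(t-\ell)} .
\]
By Table~\ref{table:constants}, $\rho-L>1.0001$ and $L_1+2L_2+3L_3>0.618$. Also $(1+\delta)/2<0.503$. Since $t>5.89$, the last sum is at most
\[
\frac18\Big(\frac{1.9}{4.89}+\frac{0.95}{3.89}+\frac{0.22}{2.89}\Big)<0.09 .
\]
Hence $F(t)>1.0001\,t+0.025$.
\end{proof}

\subsection{Lower Bound}\label{ssec:lower}

We now show that for large $n$ the ratio in Theorem~\ref{thm:upper} cannot be lowered by more than $10^{-4}$.

\begin{theorem}[Hardness for Ordinal Algorithms]\label{thm:lower}
Every deterministic ordinal algorithm for $n$ agents has approximation ratio at least $\min\{1.5266,\ 1.5267-2/n\}$. In particular, $r^*(n)\ge1.5266$ for $n\ge20000$.
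\end{theorem}

Throughout this subsection $\rho=1.5266$. Fix $n$ and an algorithm with ratio $\alpha\le\rho$. By Table~\ref{table:constants}, it suffices to prove that $\alpha\ge1+L-2/n$.

For each $m$, run the algorithm on the instance in which all agents rank the items $1,\ldots,m$ from most to least costly. By compactness, there is an infinite sequence of values of $m$ along which the first $3n$ items are always allocated in the same way and each $n|X_i|/m$ converges to a limit $d_i^0$. Put $d_i=d_i^0+\rho-\alpha\ge0$. Then
\begin{equation}\label{eq:avg}
\frac1n\sum_{i\in N}d_i=1+\rho-\alpha .
\end{equation}

Consider one agent, and drop the index $i$. Let $x_1<x_2<\cdots$ be the positions of her items among the first $3n$. Set $x_0=0$, and set $x_k=\infty$ if she has fewer than $k$ of these items. The next lemma describes the hard instances.

\begin{lemma}\label{lem:test}
Let $h\ge0$ satisfy $x_h<\infty$, and let $q_1,\ldots,q_h$ be positive integers, each dividing the next. Put
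\[
C=\sum_{k=1}^h\frac1{q_k},\qquad V=\sum_{k=1}^h\frac{x_k-x_{k-1}}{q_k}.
\]
If $C\le\rho$, then $d(1-V)\le\rho-C$. If $C>\rho$, then $V>1$.
\end{lemma}
\begin{proof}
Both statements are trivial when $V>1$, so assume $V\le1$. Give cost $1/q_k$ to the items with positions in $(x_{k-1},x_k]$, and cost $\eta=n(1-V)/(m-nx_h)$ to all later items. For large $m$ these costs are consistent with the ranking. Their total is $n$.

Pack the first $nx_h$ items in order, opening a new bundle whenever the current one reaches cost $1$. By divisibility, the cost of the current bundle is always a multiple of the cost of the next item, so no bundle overflows. As $nV\le n$, at most $n$ bundles are used. Now add each remaining item to a cheapest one of the $n$ bundles, which costs at most $1$ at that moment. This shows that $\MMS\le1+\eta$.

The agent's cost is $C+(|X|-h)\eta$, which is therefore at most $\alpha(1+\eta)$. Letting $m\to\infty$ gives $C+d^0(1-V)\le\alpha$. Since $0\le1-V\le1$, we get $C+d(1-V)\le\rho$, which implies both statements.
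\end{proof}

Table~\ref{table:tests} lists the instances of the lemma that we use. Each inequality on the left holds when the positions in it are finite. Those on the right hold always.

\begin{table}[htbp]
\centering
\begin{tabular}{lll|lll}
\toprule
 & $(q_1,\ldots,q_h)$ & Inequality & & $(q_1,\ldots,q_h)$ & Inequality\\
\midrule
(D0) & empty & $d\le\rho$ & (P1) & $(1,1)$ & $x_2>1$\\
(D1) & $(1)$ & $d(1-x_1)\le\lambda$ & (P2) & $(2,2,2,2)$ & $x_4>2$\\
(D2) & $(2,2)$ & $d(2-x_2)\le2\lambda$ & (P3) & $(3,3,3,3,3)$ & $x_5>3$\\
(D3) & $(3,3,3,3)$ & $d(3-x_4)\le3\rho-4$ & (P4) & $(1,2,2)$ & $x_1+x_3>2$\\
(D4) & $(1,2)$ & $d(2-x_1-x_2)\le2\eps$ & (P5) & $(1,5,5,5)$ & $4x_1+x_4>5$\\
(D5) & $(2,2,2)$ & $d(2-x_3)\le2\eps$ & (P6) & $(1,2,16)$ & $8x_1+7x_2+x_3>16$\\
(D6) & $(1,4,4)$ & $d(4-3x_1-x_3)\le4\eps$ & & & \\
(D7) & $(2,2,4,4)$ & $d(4-x_2-x_4)\le4\eps$ & & & \\
(D8) & $(1,6,6,6)$ & $d(6-5x_1-x_4)\le6\eps$ & & & \\
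\bottomrule
\end{tabular}
\caption{Consequences of Lemma~\ref{lem:test}.}
\label{table:tests}
\end{table}

By (P1), each agent has exactly one of the first $n$ items, so $x_1\le1<x_2$. We measure how far an early item forces $d$ below $\rho$ by three penalty functions:
\begin{align*}
A(x)&=\rho-\frac{\lambda}{1-x}&&\text{for }0\le x\le1/\rho,\\
B(x)&=\rho-\frac{2\lambda}{2-x}&&\text{for }1\le x\le2/\rho,\\
\Phi(x)&=\rho-\frac{3\rho-4}{3-\max\{x,\tau\}}&&\text{for }0\le x\le4/\rho .
\end{align*}
Each vanishes at the right end of its interval, and we extend it by $0$ to all larger $x$, including $\infty$. All three are non-increasing. Their maxima are
\[
A(0)=1,\qquad B(1)=2-\rho<0.474,\qquad \Phi_0:=\Phi(0)=\rho-1/P_3<0.221 .
\]
The function $\Phi$ is Lipschitz with constant $\rho^2/(3\rho-4)<4.02$. We also record that $2/\rho<1.311$ and $4/\rho<2.621$.

Finally, let $T(x)=1+(1-x)/\gamma$. This is the formula for the third term of a type-$1$ schedule whose first term is $x$.

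\begin{lemma}\label{lem:dual}
Every agent satisfies
\[
d+A(x_1)+B(x_2)+B(x_3)+\Phi(x_3)+\Phi(x_4)\le\rho+\Phi(T(x_1)).
\]
\end{lemma}
\begin{proof}
Write $T=T(x_1)$ and
\[
a=A(x_1),\quad b=B(x_2),\quad b'=B(x_3),\quad e=\Phi(x_3)-\Phi(T),\quad f=\Phi(x_4).
\]
We must show that $d+a+b+b'+e+f\le\rho$.

\smallskip\noindent
\textbf{Case 1: $e>0$.} Then $x_3<4/\rho$, $T>\tau$, and $\Delta:=T-x_3>0$. From $T>\tau$ we get $1-x_1>\gamma/\beta=\tau-2$, so $x_1<0.444$. Now (P6) gives $x_2>1.4$, and (P5) gives $x_4>3$. Hence $b=b'=f=0$.

Let $D=\rho-a=\lambda/(1-x_1)=(3-\rho)/(T-1)$. It remains to show that $D-d\ge e$. We have
\[
4-3x_1-T=(1-x_1)(3-1/\gamma)=4\eps/D,
\]
so (D6) reads $d\,(4\eps/D+\Delta)\le4\eps$. Therefore
\[
D-d\ge g(D,\Delta):=\frac{D^2\Delta}{4\eps+D\Delta},\qquad\text{while}\qquad e\le\min\{4.02\Delta,\ 0.221\}.
\]
The function $g$ is increasing in both arguments, and $4\eps=0.1064$.
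\begin{itemize}
\item If $\Delta\ge0.2$, we use $D\ge\lambda>0.5$ to get $g(D,\Delta)\ge g(0.5,0.2)>0.24$.
\item If $0.06\le\Delta<0.2$, then $T<2.821$ and so $D>0.8$. Thus $g(D,\Delta)\ge g(0.8,0.06)>0.24$.
\item If $\Delta<0.06$, then again $D>0.8$, and $g(D,\Delta)\ge0.64\Delta/0.1544>4.1\Delta$.
\end{itemize}
In each range $D-d\ge e$.

\smallskip\noindent
\textbf{Case 2: $e\le0$ and $b'>0$.} Then $2-x_3>0.689$. By (P4), $x_1>0.689>1/\rho$, so $a=0$. By (D5), $d<0.08$. The sum is thus less than $0.08+2\cdot0.474+0.221<\rho$.

\smallskip\noindent
\textbf{Case 3: $e\le0$ and $b'=0$.} It suffices to show that $d\le R:=\rho-a-b-f$. If at most one of $a,b,f$ is positive, this follows from (D0)--(D3). So assume that at least two are positive.

We first bound $R$ from below. If $f=0$, then $R\ge\rho-1-(2-\rho)=2\eps>0$. If $f>0$, then $x_4<2.621$, and (P5) gives $x_1>0.594$. In that case $a<0.23$, and so $R>0.6$.

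We may therefore assume $d>0$. With $z=\rho/d-1$, our goal becomes
\begin{equation}\label{eq:goal}
z\ge\frac{a+b+f}R .
\end{equation}
For $u\in\{a,b,f\}$ write $\hat u=u/(\rho-u)$. When $a$, $b$ or $f$, respectively, is positive, its definition gives
\[
\rho(1-x_1)=\lambda(1+\hat a),\qquad \rho(2-x_2)=2\lambda(1+\hat b),\qquad \rho(3-x_4)\ge(3\rho-4)(1+\hat f).
\]
Multiply (D4), (D7) and (D8) by $\rho/d=1+z$ and substitute these relations. The constant terms cancel, and we obtain
\begin{align}
2\eps z&\ge\lambda\hat a+2\lambda\hat b&&\text{if }a,b>0,\label{eq:ab}\\
4\eps z&\ge2\lambda\hat b+(3\rho-4)\hat f&&\text{if }b,f>0,\label{eq:bf}\\
6\eps z&\ge5\lambda\hat a+(3\rho-4)\hat f&&\text{if }a,f>0.\label{eq:af}
\end{align}

Suppose that $f=0$, so $a,b>0$. Since $a\le1$ and $b\le2-\rho$,
\[
\frac R{\rho-a}=1-\frac b{\rho-a}\ge1-\frac{2-\rho}\lambda=\frac{2\eps}\lambda,
\qquad
\frac R{\rho-b}=1-\frac a{\rho-b}\ge1-\frac1{2\lambda}=\frac{2\eps}{2\lambda}.
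\]
Thus $\lambda\hat a\ge2\eps a/R$ and $2\lambda\hat b\ge2\eps b/R$, and \eqref{eq:ab} implies \eqref{eq:goal}.

Suppose that $f>0$. We use $\hat u\ge u/\rho$. If $b>0$, then \eqref{eq:bf} gives $z\ge6b+3f$. If $a>0$, then \eqref{eq:af} gives $z\ge10a+2f$. Hence
\[
z\ge6\max\{a,b\}+2f\ge2(a+b+f),
\]
which implies \eqref{eq:goal} because $R>0.6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We average Lemma~\ref{lem:dual} over the agents. The substitutions $x=1-\lambda p$, $x=2-2\lambda p$ and $x=3-(3\rho-4)p$ in \eqref{eq:L} show that
\[
\int_0^1A=L_1,\qquad\int_1^2B=L_2,\qquad\beta\int_\tau^{4/\rho}\Phi=L_3 .
\]
Let $I=\int_1^\infty\Phi$. Since $\beta(\tau-1)=1$, we have $\beta I=\Phi_0+L_3$.

The first items of the agents are exactly the items $1,\ldots,n$. By (P2), each of the items $n+1,\ldots,2n$ is the second or third item of its owner. By (P3), each of the first $3n$ items is among the first four of its owner, and at most $2n$ of them are first or second items. Comparing sums of monotone functions with integrals, we get
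\begin{align*}
\frac1n\sum_{\text{agents}}A(x_1)&=\frac1n\sum_{j=1}^nA\Big(\frac jn\Big)\ge L_1-\frac1n,\\
\frac1n\sum_{\text{agents}}\big(B(x_2)+B(x_3)\big)&=\frac1n\sum_{j=n+1}^{2n}B\Big(\frac jn\Big)\ge L_2-\frac{2-\rho}n,\\
\frac1n\sum_{\text{agents}}\big(\Phi(x_3)+\Phi(x_4)\big)&\ge\frac1n\sum_{j=1}^{3n}\Phi\Big(\frac jn\Big)-2\Phi_0\ge I-\Phi_0-\frac{\Phi_0}n,\\
\frac1n\sum_{\text{agents}}\Phi(T(x_1))&\le\int_0^1\Phi(T(x))\,dx+\frac{\Phi_0}n\le\gamma I+\frac{\Phi_0}n .
\end{align*}
The four error terms add up to less than $2/n$. Together with \eqref{eq:avg} and Lemma~\ref{lem:dual}, these bounds give
\[
(1+\rho-\alpha)+L_1+L_2+(1-\gamma)I-\Phi_0-\frac2n\le\rho .
\]
As $(1-\gamma)I-\Phi_0=L_3$, we conclude that $\alpha\ge1+L-2/n>1.5267-2/n$.
\end{proof}

\section{Related Works}\label{sec:related}

The study of MMS for chores began with \citet{ARSW}. With full knowledge of the costs, the ratios $4/3$, $11/9$ and $13/11$ were obtained by \citet{BK}, \citet{HL} and \citet{HS}, and \citet{EG} showed that no ratio below $31/30$ can be guaranteed in general. \citet{LLTZ} come arbitrarily close to $13/11$ using comparisons between bundles, which reveal more than a ranking of single items.

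\paragraph{Ordinal Algorithms.}
For goods, rankings alone lose a factor of $\Theta(\log n)$ \citep{ABM,HaS}. For chores, the closest work to ours is that of \citet{FH}. Thresholds with agent-dependent periods, the covering condition of Lemma~\ref{lem:greedy} and, in essence, the schedules of types $0$, $1$ and $2$ come from their \emph{ridge} picking orders. These are sequences that begin with $1,\ldots,n,n,\ldots,1$. They also bound what that restricted family can achieve by adding up the agents' picking rates. In our notation this count corresponds to the equation $\rho=1+L_1+L_2$, whose root is about $1.524$.

Their upper bound is proved against the \emph{chore share}, a lower bound on the MMS that does not capture the case $k=3$ of Lemma~\ref{lem:mms}. Our schedules of type $3$ rely on that case. The new ingredients here are these schedules, the merged schedules, the verification of the covering condition for all $n$ and all positions, and Lemma~\ref{lem:dual}, which applies to arbitrary sequences.

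\paragraph{Ordinal Scheduling.}
\citet{LSV} studied makespan minimization on identical machines when only the order of the processing times is known. Their bounds of $3/2$ and $5/3$ for a general number of machines are still the ones quoted in that literature \citep{XCT}. \citet{Epstein} considers a variant in which two schedules are built and the better one is used.

\paragraph{Strategic Agents.}
\citet{ALW} also gave strategyproof algorithms, with ratio $O(\log(m/n))$ in the deterministic case and $O(\sqrt{\log n})$ in the randomized case. \citet{LTWZ} recently obtained a constant ratio with a mechanism that is truthful in expectation. We do not address incentives in this paper.

\section{Discussion and Conclusion}\label{sec:conclusion}

\paragraph{Consequences for Scheduling.}
When all agents have the same costs, the MMS is the optimal makespan on $n$ identical machines. So $\Stag$ is an ordinal scheduling algorithm with ratio $1.5267$ for any number of machines. Each hard instance in Lemma~\ref{lem:test} specifies a single cost vector, which can be given to all agents. Hence Theorem~\ref{thm:lower} holds for ordinal scheduling as well.

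\paragraph{The Remaining Gap.}
We have not found the exact value of $\sup_nr^*(n)$. It lies in $[1.5266,1.5267]$, as does a root of the equation $\rho=1+L$, but we do not claim that the two coincide. Merging schedules causes a small loss in Lemma~\ref{lem:late} that has no counterpart in our lower bound.

\paragraph{Conclusion.}
We have determined, to within $10^{-4}$, the MMS guarantee that deterministic algorithms can achieve for chores from rankings alone when the number of agents is large. For few agents smaller ratios are possible: $r^*(2)=4/3$ and $r^*(3)=7/5$ \citep{ALW}, and $r^*(4)\le13/9$ \citep{FH}. Our results do not give the exact value of $r^*(n)$ for any $n\ge4$, nor do they settle the conjecture of \citet{ALW} that $r^*(n)$ increases with $n$.

\end{document}
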